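\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\pre}{pre}
\newcommand{\Rem}{\mathit{Rem}}
\newcommand{\Ri}{R_{init}}
\newcommand{\tr}[1]{\xrightarrow{#1}}

\title{Simulation for Labelled Transition Systems\\ in the Space of Its Result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a labelled transition system with $n$ states and $m$ transitions whose coarsest simulation preorder has $p$ classes. The published algorithms for this preorder keep at least $p^2$ bits. On labelled systems, those which stay close to this amount can lose a polynomial factor against the time bound $O(pm)$. We show that space is governed by the \emph{width} $\omega\le p$ of the preorder, the size of its largest antichain. A deterministic algorithm computes the preorder, over any alphabet, in $O(pm\log^2m+p^2\log^4p)$ time and $O(p\omega+n\log p+\log m)$ bits. Apart from a constant number of words, this is the space needed to store the result, for every value of $n$, $p$ and $\omega$. A simpler version takes $O(pm\log b)$ time and $O(p^2+m\log m)$ bits, with $b$ the branching factor per letter. A small width brings no comparable gain in time: under the Strong Exponential Time Hypothesis, width $5$ already excludes $O(m^{2-\varepsilon})$ time.
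\end{abstract}

\section{Introduction}

The simulation preorder is used to reduce a system before it is verified, and its computation is often limited by memory. We write $n$ and $m$ for the numbers of states and transitions, and $p=|P_{sim}|$ for the number of simulation classes.

\subsection{Earlier Algorithms}

On Kripke structures, Henzinger, Henzinger and Kopke \cite{HHK95} obtained $O(nm)$ time, and Ranzato and Tapparo \cite{RT10} lowered it to $O(pm)$. Bustan and Grumberg \cite{BG03} used only $O(p^2+n\log p)$ bits, with a much larger running time. This space is the size of a partition together with a matrix on its blocks, and it is commonly regarded as optimal \cite{Ran14}. It is compatible with $O(pm)$ time on acyclic structures \cite{GPP15}. On general Kripke structures, $O(p^2\log p+n\log n)$ bits were obtained with $O(pm\log n)$ time by Ranzato \cite{Ran14}, then with $O(pm)$ time by C\'ec\'e \cite{Cec17}.

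These results do not carry over directly to labelled transition systems (LTS), because moving the labels into the states can multiply the number of classes by the size of the alphabet. For LTS, C\'ec\'e \cite{Cec13} gave the first three algorithms of the table below. There, $s$ is the number of pairs $(q,a)$ such that $q$ has an $a$-transition, and $b$ is the largest number of transitions sharing a source and a label.

\begin{center}
\begin{tabular}{lll}
 & time & bits\\ \hline
\cite{Cec13}, time efficient & $O(pm)$ & $O(ps\log n+m\log m)$\\
\cite{Cec13}, compromise & $O(\min(p,b)\,pm)$ & $O(p^2\log p+m\log m)$\\
\cite{Cec13}, space efficient & $O(p^2m)$ & $O(p^2+m\log m)$\\ \hline
Theorem~\ref{th:matrix} & $O(pm\log b)$ & $O(p^2+m\log m)$\\
Theorem~\ref{th:main} & $O(pm\log^2m+p^2\log^4p)$ & $O(p\omega+n\log p+\log m)$
\end{tabular}
\end{center}

Groote and Martens \cite{GM24} showed that deciding simulation needs almost quadratic time under the Strong Exponential Time Hypothesis (SETH).

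\subsection{Our Contributions}

The main result is Theorem~\ref{th:main}. Compared with the space efficient algorithm of \cite{Cec13}, it replaces a factor $p$ in the time by a polylogarithmic one, removes the term $m\log m$ from the working space, and replaces $p^2$ by $p\omega$. To our knowledge, it is the first bound below $p^2$ bits for this problem, with or without labels. The space matches the size of the result (Proposition~\ref{prop:count}).

The width can be far below $p$. Suppose that a state consists of one of $h$ control locations and a counter value, and that a larger value always simulates a smaller one. Then $\omega\le h$, whatever the range of the counter. For bounded width the algorithm needs $O(n\log p+\log m)$ bits, where the earlier ones may need $n^2$.

Three ideas are involved.
\begin{itemize}
\item The usual counters are replaced by a search which stores nothing.
\item The refinements are scheduled so that the current relation is a preorder after every change of a single row. It contains the final preorder, so its width is at most $\omega$.
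\item This changing preorder is kept in $O(p\omega+p\log p)$ bits and is recompressed in time almost linear in that size. A minimum chain decomposition is never computed.
\end{itemize}

The base algorithm is a simplified form of that of \cite{Cec13}. Keeping preorders as intermediate relations comes from \cite{Ran14,Cec17}. The two-sided search uses the accounting of Even and Shiloach \cite{ES81}. Lemma~\ref{lem:forest} is a weighted form of the tree cover of Agrawal, Borgida and Jagadish \cite{ABJ89}. Orders of given width have been counted \cite{BGo96} and have static succinct encodings \cite{YCSS22}. Here the order changes up to $p^2$ times, and no uncompressed copy of it may ever exist.

\section{Preliminaries}

An LTS is a triple $T=(Q,\Sigma,\rightarrow)$ with ${\rightarrow}\subseteq Q\times\Sigma\times Q$. As in \cite{Cec13}, states and letters are numbered, $n=O(m)$, and every letter labels a transition. For $X\subseteq Q$, let $\pre_a(X)$ be the set of states with an $a$-transition into $X$. For a relation $R$, let $R(q)=\{q'\mid q\,R\,q'\}$. The relation $R$ is a \emph{simulation} if $u\tr a y$ implies $R(u)\subseteq\pre_a(R(y))$.

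We are given a preorder $\Ri$ on $Q$. The coarsest simulation included in $\Ri$ is a preorder, denoted by $\preceq$. Its \emph{classes} are the classes of ${\preceq}\cap{\succeq}$. There are $p$ of them, and $\omega$ is the largest number of pairwise incomparable ones. The algorithms know neither $p$ nor $\omega$.

The machine is a RAM with words of $\Theta(\log m)$ bits, and $\log x$ stands for $\max(1,\log_2x)$. The input is read-only and is not counted in the space. It consists of a constant-time test for $\Ri$ and two arrays of transitions, one sorted by (source, label, target) and one by (target, label, source). These are essentially the arrays of \cite{Cec13}. Building them from an unsorted list takes $O(m)$ time and $O(m\log m)$ bits.

We use three classical facts.
\begin{itemize}
\item A partial order of width $w$ can be partitioned into $w$ chains \cite{Dil50}. On $z$ elements, its partitions into $z-\mu$ chains correspond to the matchings of size $\mu$ in the bipartite graph of the strict order \cite{Ful56}.
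\item After $t$ phases, the algorithm of Hopcroft and Karp \cite{HK73} holds a matching $M$ whose size is within $|M|/t$ of the maximum. With $z$ vertices on each side, a phase takes $O(z^2)$ steps and adjacency tests, and $O(z\log z)$ bits.
\item The Elias code \cite{Eli75} writes a positive integer $x$ in $O(\log x)$ bits, without separators.
\end{itemize}

\section{Underlying Theory}

A set $X\subseteq Q$ is \emph{closed} if $q\in X$ and $q\preceq q'$ imply $q'\in X$. A closed set is a union of classes. The sets $\Ri(q)$ are closed, and so are intersections of closed sets. If $X$ is closed then $\pre_a(X)$ is closed, because $\preceq$ is a simulation.

The first lemma tells when a refinement may be interrupted without losing transitivity.

\begin{lemma}\label{lem:cut}
Let $V$ be a preorder on $Q$, and let $X'\subseteq X\subseteq Q$ satisfy $V(u)\cap X\subseteq X'$ for all $u\in X'$. Then $V'=V\setminus(X'\times(Q\setminus X))$ is a preorder.
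\end{lemma}
\begin{proof}
No pair $(q,q)$ is removed. Let $u\,V'\,v\,V'\,w$, so that $u\,V\,w$. If $u\in X'$ then $v\in X$, hence $v\in X'$, hence $w\in X$. So $(u,w)$ is not removed.
\end{proof}

The second lemma will replace the counters.

\begin{lemma}\label{lem:gap}
Delete entries of an array of length $d$ one at a time, in any order. Charge each deleted entry its distance to the nearest remaining entry, or $d$ if none remains. The total charge is $O(d\log d)$.
\end{lemma}
\begin{proof}
Two entries charged at least $t$ are at distance at least $t$, since one of them remained when the other was deleted. So there are at most $\lceil d/t\rceil$ such entries. Sum over $t=1,\dots,d$.
\end{proof}

For the third lemma, let $\prec$ be a strict partial order of width at most $w$ on a finite set $P$. Consider a family of upward closed subsets of $P$, with positive weights of sum $W$. Let $\varphi(D)$ be the total weight of the sets containing $D$. If $D$ is not minimal, its \emph{parent} $\pi(D)$ is an element $C\prec D$ with $\varphi(C)$ largest. This defines a forest. A \emph{root of a set $S$} is an element of $S$ which has no parent in $S$.

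\begin{lemma}\label{lem:forest}
In a depth-first numbering of the forest, a set of the family with $r$ roots is a union of $r$ intervals. The sum over the family of the weight times the number of roots is at most $wW$.
\end{lemma}
\begin{proof}
A set which contains $\pi(D)$ contains $D$. So each set is the disjoint union of the subtrees of its roots, and a subtree is an interval. For the same reason, the sum in the statement equals $\sum_D(\varphi(D)-\varphi(\pi(D)))$, where a missing parent counts for $0$. Partition $P$ into at most $w$ chains. On a chain $D_1\prec D_2\prec\cdots$ we have $\varphi(\pi(D_{i+1}))\ge\varphi(D_i)$. Hence the terms of one chain add up to at most $W$.
\end{proof}

\section{Base Algorithm}

The algorithm maintains a partition $P$ of $Q$ into \emph{blocks}. Each block $B$ has two \emph{rows} $V(B)\subseteq U(B)$, which are unions of blocks. The row $V(B)$ holds the states which may still simulate those of $B$. The row $U(B)$ also holds the states whose removal has not yet been propagated; it is the union of \textsf{Rel} and \textsf{NotRel} in \cite{Cec13}. For $q\in B$ we put $V(q)=V(B)$ and $U(q)=U(B)$, so $V$ and $U$ are also relations on $Q$. The size of a row is its number of states.

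The function $\mathtt{Split}(S)$ replaces each block $B$ by the nonempty sets among $B\cap S$ and $B\setminus S$. They inherit the rows of $B$, so the two relations do not change. The function $\mathtt{Cut}(\mathcal C,\mathcal D)$ takes two sets of blocks. It treats the blocks $C\in\mathcal C$ by nondecreasing size of $V(C)$ at the time of the call, and removes every $D\in\mathcal D$ from $V(C)$.

\begin{center}
\begin{tabular}{rl}
\hline
 & \textbf{Function} \texttt{Sim}$(T,\Ri)$\\ \hline
1 & $P:=$ the equivalence classes of $\Ri$; all rows $:=Q$\\
2 & \textbf{forall} $B\in P$, by nondecreasing $|\Ri(B)|$, \textbf{do} $V(B):=\Ri(B)$\\
3 & \textbf{forall} $a\in\Sigma$ \textbf{do}\\
4 & \quad $\mathtt{Split}(\pre_a(Q))$; $\mathtt{Cut}$(blocks inside $\pre_a(Q)$, blocks outside it)\\
5 & \textbf{while} some block $B$ has $V(B)\ne U(B)$ \textbf{do}\\
6 & \quad choose such a block $B$ with $|V(B)|$ smallest\\
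7 & \quad $B_0:=B$; $Y:=V(B)$; $Z:=U(B)\setminus Y$; $U(B):=Y$\\
8 & \quad \textbf{forall} $a$ such that $\Rem_a=\pre_a(Z)\setminus\pre_a(Y)$ is not empty \textbf{do}\\
9 & \qquad $\mathtt{Split}(\Rem_a)$; $\mathtt{Cut}$(blocks meeting $\pre_a(B_0)$, blocks inside $\Rem_a$)\\ \hline
\end{tabular}
\end{center}

The sets of states $B_0$, $Y$ and $Z$ stay fixed during an iteration. The \emph{splitter} of a call of \texttt{Cut} is $X=\pre_a(Q)$ at line 4 and $X=\pre_a(Y)$ at line 9. A \emph{checkpoint} is the end of line 1, the end of a call of \texttt{Split}, or the end of the treatment of one block at line 2 or in \texttt{Cut}.

The \emph{schedule} consists of the orders prescribed at line 2, at line 6 and in \texttt{Cut}. It is not needed for correctness.

\begin{lemma}\label{lem:inv}
The following properties hold even if the schedule is ignored.
\begin{enumerate}
\item At checkpoints, blocks are unions of classes, rows are closed, and $q\in V(q)$ for all $q$.
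\item The splitter $X$ of a call of \texttt{Cut} is a union of blocks. Every $C\in\mathcal C$ is included in $X$, and the call replaces $V(C)$ by $V(C)\cap X$.
\item At line 5, for all $y$ and $a$, the set $\pre_a(U(y))$ is a union of blocks, and $u\tr a y$ implies $V(u)\subseteq\pre_a(U(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lines 1--4 establish the three properties, since $\Ri(B)$ and $\pre_a(Q)$ are closed and $U(y)=Q$.

Consider an iteration and a letter $a$. The set $X=\pre_a(Y)$ is closed. By item 3, the disjoint union $X\cup\Rem_a=\pre_a(Y\cup Z)$ is a union of blocks. So splitting by $\Rem_a$ is the same as splitting by $X$, and blocks remain unions of classes.

Let $C$ meet $\pre_a(B_0)$ after this split. As $B_0\subseteq Y$, the block $C$ meets $X$ and so lies in $X$. By item 3, $V(C)\subseteq X\cup\Rem_a$. Removing $\Rem_a$ therefore leaves $V(C)\cap X$, which is closed and contains $C$. This proves items 1 and 2.

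Item 3 is preserved for $y\notin B_0$, because $U(y)$ is unchanged. For $y\in B_0$ we now have $U(y)=Y$. If $\Rem_a=\emptyset$, then $\pre_a(U(y))$ is unchanged. Otherwise line 9 restores item 3 for the letter $a$.
\end{proof}

\begin{theorem}\label{th:correct}
With or without the schedule, \texttt{Sim} terminates with $V={\preceq}$ and with $P$ equal to the set of classes. At all times $|P|\le p$.
\end{theorem}
\begin{proof}
Every iteration makes $U$ smaller, so the loop ends, with $U=V$. By item 3 of Lemma~\ref{lem:inv}, $V$ is then a simulation. It is included in $\Ri$, so $V\subseteq{\preceq}$. Item 1 gives ${\preceq}\subseteq V$ and $|P|\le p$. Two states of one block are related by $V$ in both directions, so they belong to one class.
\end{proof}

The next lemma states what the schedule brings.

\begin{lemma}\label{lem:order}
If the schedule is followed, then at every checkpoint $V$ is a preorder containing $\preceq$. Moreover, whenever $q\,V\,q'$, every row containing $q$ contains $q'$, and $U(q')\subseteq U(q)$.
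\end{lemma}
\begin{proof}
The inclusion ${\preceq}\subseteq V$ follows from item 1 of Lemma~\ref{lem:inv}. During line 2, the blocks inside the row of a treated block have all been treated, and the other rows $V(B)$ equal $Q$. So $V$ is a preorder.

We show by induction that, after line 2 and after each call of \texttt{Cut}, $V$ is a partial order on $P$. This is true after line 2. Consider a call with splitter $X$, and let $V_0$ be the preorder at its start. We claim that
\begin{equation}\label{eq:H}
V_0(u)\subseteq X\quad\text{for every $u\in X$ whose block is not in $\mathcal C$.}
\end{equation}
At line 4 there is no such $u$. At line 9, such a state has a transition $u\tr a y$ with $y\in Y\setminus B_0$. When $B$ was chosen, the block of $y$ was strictly above $B$, so its row $V(y)$ was smaller than $V(B)$. By the choice of $B$, we had $U(y)=V(y)\subseteq Y$. Item 3 of Lemma~\ref{lem:inv} gives \eqref{eq:H}.

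At a checkpoint of the call, let $X'$ consist of the treated blocks and of the states $u$ with $V_0(u)\subseteq X$. The current relation is $V_0\setminus(X'\times(Q\setminus X))$. To apply Lemma~\ref{lem:cut}, take $u\in X'$ and $v\in V_0(u)\cap X$. There are three cases.
\begin{itemize}
\item If $V_0(u)\subseteq X$, then $V_0(v)\subseteq X$, so $v\in X'$.
\item If $v$ is in the block of $u$, then $v\in X'$.
\item Otherwise the block of $u$ has been treated. As $u$ and $v$ are both in $X$, they were in different blocks before the last \texttt{Split} too, so $V_0(v)\subsetneq V_0(u)$. The block of $v$ was thus treated earlier or is not in $\mathcal C$. In both cases $v\in X'$, using \eqref{eq:H}.
\end{itemize}
So $V$ is a preorder at the checkpoint. At the end of the call, no state of $X$ is related to a state outside $X$. The two parts of a split block are therefore no longer equivalent, and the induction is complete.

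Each row $U(B)$ is $Q$ or a row of an earlier, larger preorder $V$. Hence all rows are upward closed for the current $V$.

Finally, only line 7 could break the last property. If $B\subseteq V(C)$, then $Y\subseteq V(C)\subseteq U(C)$. If $D\subseteq V(B)$ and $D\neq B$, then $U(D)=V(D)\subseteq Y$ by the choice of $B$. So the property is preserved.
\end{proof}

\section{Complexity}

\subsection{Hypothesis}

A \emph{test} asks whether a given block lies in a given row. An \emph{update} is one of the following:
\begin{itemize}
\item the removal from $V(C)$ of a block that it contains;
\item the creation of a block by \texttt{Split};
\item a \emph{flush} of $B$, which lists the blocks of $U(B)\setminus V(B)$ and sets $U(B):=V(B)$.
\end{itemize}
The following proposition is proved in Section~\ref{sec:data}.

\begin{proposition}\label{prop:store}
If the schedule is followed, the rows can be stored in $O(p\omega+p\log p)$ bits, in such a way that a test takes $O(\log p)$ time and all the updates together take $O(p^2\log^4p)$ time.
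\end{proposition}

\subsection{Common Analysis}

The sets $\Rem_a$ are computed by visiting each transition into $Z$ once. A transition is \emph{live} if its target is in $Y$, or if its target is in $Z$ and it has not been visited yet. On visiting $r\tr a z$, we locate it in the array of the $a$-transitions of $r$. From there we look alternately to the left and to the right for a live transition. We stop at the first one found. If there is none, we add $r$ to $\Rem_a$. This happens exactly when $r\in\Rem_a$ and the last $a$-transition from $r$ into $Z$ is visited.

\begin{lemma}\label{lem:count}
Over a whole run, with or without the schedule:
\begin{enumerate}
\item the states of $Z$ and $B_0$, and the transitions entering these sets, number $O(pm)$;
\item the searches inspect $O(pm\log b)$ transitions;
\item the calls of \texttt{Cut} consider $O(pm)$ pairs $(C,D)$.
\end{enumerate}
\end{lemma}
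\begin{proof}
Assign each iteration to some class $F\subseteq B_0$. The set $U(F)$ only decreases, and it loses $Z$ in this iteration. So the sets $Z$ of the iterations assigned to $F$ are disjoint, and their contribution to item 1 is at most $n+m$. A given state $y$ is in $B_0$ at most $p$ times, since $U(y)$ loses a class each time. This proves item 1.

Fix $F$, $r$ and $a$. Over all iterations with $F\subseteq B_0$, the $a$-transitions of $r$ cease to be live one at a time and never become live again. If there are $d$ of them, the searches cost $O(d\log d)$ by Lemma~\ref{lem:gap}. Summing over $F$, $r$ and $a$ gives item 2.

Line 4 considers at most $p\sum_a|\pre_a(Q)|\le pm$ pairs. Charge a pair $(C,D)$ of line 9 to a transition $u\tr a y$ with $u\in C$ and $y\in B_0$, together with a class $F\subseteq D$. Distinct pairs of one call get distinct charges. In this iteration $F$ leaves $\pre_a(U(y))$, which happens only once. This proves item 3.
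\end{proof}

\subsection{The Matrix Version}

This version ignores the schedule and uses $O(m\log m)$ bits for auxiliary structures. The states of a block are consecutive in an array. Apart from the rows, $\mathtt{Split}(S)$ then takes $O(|S|)$ time, as in \cite{Cec13}. Each transition has a mark and a pointer to its copy in the other input array. The transitions into $Z$ and $B_0$ are distributed into one bucket per letter, and the nonempty buckets are listed. The blocks with $V(B)\ne U(B)$ are kept in a list.

The relations $V$ and $U\setminus V$ are bit matrices whose side $c$ is doubled when needed. Tests and removals take constant time, and creating a block takes $O(p)$ amortized time. For flushes, each row of $U\setminus V$ is divided into chunks of $\lceil\frac12\log c\rceil$ bits and has a stack of its nonzero chunks. The stack takes $O(c)$ bits. A shared table gives the lowest set bit of a chunk, so a flush takes constant time per listed block.

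Lines 1 and 2 take $O(pn)$ time, by comparing each state with one representative of each block. Lemma~\ref{lem:count} accounts for everything else.

\begin{theorem}\label{th:matrix}
The coarsest simulation included in $\Ri$ can be computed deterministically in $O(pm\log b)$ time and $O(p^2+m\log m)$ bits, for any alphabet.
\end{theorem}

\subsection{The Space Optimal Version}

This version follows the schedule and stores the rows as in Proposition~\ref{prop:store}. We must fit the other structures in $O(n\log p+\log m)$ bits. Note that $p\log n=O(n\log p)$.

\paragraph{Blocks.} Each block records its size, the sizes of its rows and a counter. The blocks with $V(B)\neq U(B)$ are in a heap ordered by $|V(B)|$. An array gives the block of each state. Each block also lists its states in increasing order, with the differences written in the Elias code. These lists take $O(\sum_B|B|\log(n/|B|))=O(n\log p)$ bits, by concavity.

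The function $\mathtt{Split}(S)$ counts the states of $S$ in each block that $S$ meets. If some block has to be split, the array and the lists are rebuilt in $O(n\log n)$ time. This occurs fewer than $p$ times.

\paragraph{Sets of states.} Divide $Q$ into \emph{groups} of $\lceil\log m\rceil$ consecutive states. Each of $Z$, $B_0$ and the current argument of \texttt{Split} is a vector of $n$ bits with a list of its nonempty groups. Such a set can be filled, listed and cleared in $O(\log m)$ time per element. The set $Y$ is not copied: throughout the iteration it equals $U(q_0)$, for any fixed $q_0\in B_0$.

\paragraph{Transitions.} Let $S$ be $Z$, $B_0$ or $Q$. We list the transitions into $S$ by increasing label, then increasing target. A heap holds, for each group, the least unlisted label of a transition entering a state of $S$ in that group. Ties are broken by group number. The heap has $O(1+n/\log m)$ words.

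When a group is extracted, binary searches for each of its states find the transitions with this label, and the next label. This takes $O(\log^2m)$ time plus the time to output the transitions, and there is at least one. The listing thus costs $O(\log^2m)$ per state of $S$ and per transition into $S$.

With $S=Q$ we obtain the sets of line 4. In an iteration, the listings for $Z$ and $B_0$ advance together, so only one set $\Rem_a$ exists at a time. The visited transitions need no mark: for the current letter, they are those whose target is in $Z$ and does not exceed the current target. A binary search locates a visited transition in the other input array.

\medskip
In the terms of Lemma~\ref{lem:count}, each object of item 1 costs $O(\log^2m)$. Each object of items 2 and 3 costs $O(\log p)$, apart from updates. These bounds also cover the sorting in \texttt{Cut} and the heap of blocks. Adding Proposition~\ref{prop:store}, we obtain the main result.

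\begin{theorem}\label{th:main}
Let $T$ be an LTS with $n$ states and $m$ transitions, over any alphabet, and let $\Ri$ be a preorder. Suppose that the coarsest simulation $\preceq$ included in $\Ri$ has $p$ classes and width $\omega$. Then $\preceq$ can be computed deterministically in
\begin{center}
$O(pm\log^2m+p^2\log^4p)$ time and $O(p\omega+n\log p+\log m)$ bits.
\end{center}
The result is stored within this space and answers a query ``$q\preceq q'$?'' in $O(\log p)$ time.
\end{theorem}

\subsection{Lower Bounds}

The space is optimal in the sense of \cite{Ran14}: it is the size of a stored result.

\begin{proposition}\label{prop:count}
Let $2\le p\le n$ and $1\le\omega\le p$. The LTS on $n$ given states have $2^{\Omega(p\omega+n\log p)}$ different simulation preorders with $p$ classes and width at most $\omega$.
\end{proposition}
\begin{proof}
Every preorder $\le$ is the coarsest simulation of an LTS: for each state $x$, put a loop labelled $a_x$ on every $y\ge x$. The total preorders with $p$ classes number at least $p!\,p^{n-p}=2^{\Omega(n\log p)}$. This settles the case $\omega=1$.

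For $\omega\ge2$, arrange $p$ fixed classes in layers of $h=\lfloor\omega/2\rfloor$, the last one possibly smaller. Put each class below all those at least two layers higher. Choose freely which classes are below which in consecutive layers. Every choice gives an order of width at most $2h$, and there are at least $2^{h^2(\lfloor p/h\rfloor-1)}=2^{\Omega(p\omega)}$ choices. Take the larger of the two counts.
\end{proof}

One may ask whether $\omega$ can replace $p$ in the time as well. It cannot under SETH. We use a theorem of Williams \cite{Wil05}: under SETH, for every $\varepsilon>0$ there is a constant $c$ such that no $O(N^{2-\varepsilon})$ time algorithm decides whether two sets of $N$ vectors of $\{0,1\}^d$, with $d=c\log N$, contain an orthogonal pair. The reduction below uses the defender's forcing technique \cite{JS08}.

\begin{theorem}\label{th:seth}
Under SETH, for every $\varepsilon>0$, no algorithm decides in $O(m^{2-\varepsilon})$ time whether one state simulates another, even when $\Ri=Q\times Q$ and $\omega\le5$.
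\end{theorem}
\begin{proof}
Let the vectors be $u_1,\dots,u_N$ and $v_{N+1},\dots,v_{2N}$. We may assume that none is zero. Let $u_i$ for $N<i\le2N+1$, and $v_j$ for $1\le j\le N$, be the all-ones vector. This creates no orthogonal pair.

The letters are $\mathit{dec}$, $\mathit{ask}$, $\mathit{inc}$ and $1,\dots,d$. The states $s_0$ and $t_0$ have no outgoing transition, and a state $\top$ has a loop for every letter. For $1\le i\le2N+1$, $1\le j\le2N$ and $1\le c\le d$, the other transitions are
\[
\begin{array}{llll}
s_i\tr{dec}s_{i-1}, & s_i\tr{ask}s'_i, & s'_i\tr{inc}s_{\min(i+1,2N+1)}, & s'_i\tr c s_{i-1+u_i[c]},\\
t_j\tr{dec}t_{j-1}, & t_j\tr{ask}t'_j, & t'_j\tr{inc}t_{\min(j+1,2N)}, & t'_j\tr c\top,\\
 & t_j\tr{ask}t''_j, & t''_j\tr{inc}\top, & t''_j\tr c t_{j-v_j[c]}.
\end{array}
\]
Thus $m=O(Nd)$. In each rule, the index of the target is a nondecreasing function of the index of the source. So ordering each of the families $s,s',t,t',t''$ by index gives a simulation. As $\top$ simulates every state, $\omega\le5$. We show that $s_1\preceq t_{2N}$ if and only if an orthogonal pair exists.

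Let $u_I$ and $v_J$ be orthogonal, and put $\delta=J-I\ge1$. Consider the pairs
\begin{itemize}
\item $(s_i,t_j)$ with $i\le I$ and $j\ge i+\delta$,
\item $(s'_i,t'_j)$ with $i<I$ and $j\ge i+\delta$,
\item $(s'_I,t''_j)$ with $j\ge J$,
\item $(q,\top)$ for all $q$.
\end{itemize}
They include $(s_1,t_{2N})$ and form a simulation. For $\mathit{inc}$ from $(s'_i,t'_j)$, use $i+1+\delta\le J\le2N$. For $c$ from $(s'_I,t''_j)$, we need $j-v_j[c]\ge J-1+u_I[c]$. This is clear for $j>J$, and it is orthogonality for $j=J$. The other cases are immediate.

Conversely, suppose that no pair is orthogonal and that $s_i\preceq t_j$ for some $i\ge1$. The letter $\mathit{dec}$ forces $j\ge i$ for every such pair. Choose one with $j-i$ smallest and, among those, with $i$ largest. By the letter $\mathit{ask}$, either $s'_i\preceq t'_j$ or $s'_i\preceq t''_j$. In the first case $s_{i+1}\preceq t_{\min(j+1,2N)}$. In the second case, a coordinate $c$ with $u_i[c]=v_j[c]=1$ gives $s_i\preceq t_{j-1}$. Both contradict the choice of the pair.
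\end{proof}

\section{Data Structures}\label{sec:data}

We now prove Proposition~\ref{prop:store}. The rows are stored as a compressed \emph{snapshot}, taken at a checkpoint, together with a log of the later changes.

\subsection{Snapshots}

Fix a checkpoint. Put $k=|P|$, $L=\lceil\log k\rceil$ and $w=\min(k,\omega)$. In this section the $2k$ rows are regarded as sets of blocks, and equal rows are counted separately.

Let $\sigma(C)$ be the number of blocks in $V(C)$ plus the number in $U(C)$. List the blocks by nonincreasing $\sigma$. Write $C\prec D$ if $C$ precedes $D$ in the list and $D\in V(C)$. By Lemma~\ref{lem:order}, $\prec$ is a strict order, every row is upward closed, and both rows decrease along $\prec$.

Distinct blocks related by $V$ are comparable for $\prec$. Indeed, if $D\in V(C)$ and $D$ precedes $C$, then $\sigma(C)=\sigma(D)$, so $V(C)=V(D)$ and $D\prec C$. Since $V$ contains $\preceq$, choosing a class in each block shows that $\prec$ has width at most $w$.

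\paragraph{Pieces.} Start with a guess $g=1$. Divide the list into \emph{windows} of $gL$ consecutive blocks, the last one possibly shorter. In each window, $L$ phases of the Hopcroft--Karp algorithm give a partition into at most $w+g$ chains. If some window gets more than $2g$ chains, then $g<w$; we double $g$ and start again. So the final guess satisfies $g\le2w$.

Cut the chains into \emph{pieces} of at most $L$ blocks. A window has at most $3g$ pieces, and the total number of pieces is $\kappa\le3(k/L+g)$.

The $V$-rows of a piece are totally ordered by inclusion, and so are its $U$-rows. We call each of these two families a \emph{nest}. For a nest $A$, let $f_A(D)$ be the number of its rows which contain $D$. The $i$th largest row of $A$ contains $D$ if and only if $f_A(D)\ge i$, so it suffices to store $f_A$.

Call a pair $(A,D)$ \emph{intermediate} if $0<f_A(D)<|A|$. For the two nests of a piece, the number of intermediate pairs is the drop of $\sigma$ from its first block to its last. This is at most the drop of $\sigma$ across the window. The drops across all windows add up to at most $2k$. Hence
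\begin{equation}\label{eq:mid}
\text{there are at most $6gk$ intermediate pairs.}
\end{equation}

\paragraph{Numbering of the blocks.} The largest and the smallest row of each nest are called \emph{extreme}. Give them weight $\lceil k/\kappa\rceil$, and give weight $1$ to the other rows. As $\kappa\le k$, the total weight is at most $10k$. Number the blocks as in Lemma~\ref{lem:forest}. Then
\begin{equation}\label{eq:roots}
\text{the rows have at most $10kw$ roots in all, and the extreme rows at most $10\kappa w$.}
\end{equation}

\paragraph{Code.} In this numbering, divide $f_A$ into maximal runs of constant value. For each run, write its length and the signed change of value in the Elias code, starting from the value $0$. Every $\Theta(L)$ bits, an index records a position in the code, with the corresponding block number and value. The index enlarges the code by a constant factor. The numbering, and the nest and rank of each row, take $O(kL)$ further bits.

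A test is a binary search in the index followed by the decoding of $O(L)$ bits. It takes $O(L)$ time. A row can be listed, as a sequence of intervals, by decoding its nest.

Let $\tau$ be the sum of $gk$, the length of all the codes and the number of all the roots. Listing one row takes $O(kL)$ time. Listing all rows takes $O(\tau L)$ time, since a nest has at most $L$ rows.

\begin{lemma}\label{lem:size}
$\tau=O(kw)$.
\end{lemma}
\begin{proof}
Only the length of the codes needs a proof. Each root contributes at most $2$ to the sum of the absolute changes of value. By \eqref{eq:roots}, the changes take $O(kw)$ bits. By \eqref{eq:mid}, the lengths of the runs of intermediate value take $O(gk)=O(kw)$ bits.

Every other run is a maximal interval of the smallest row of its nest, or of the complement of the largest. By \eqref{eq:roots} there are $O(\kappa w)$ such runs, and their total length is at most $2\kappa k$. Put $t=2k/w$. A length $x$ takes $O(\log t+x/t)$ bits, so these lengths take $O(\kappa w\log t)$ bits. Finally $\kappa\le3(k/L+g)$, where $(k/L)\,w\log t=O(kw)$ and $gw\log t=O(gk)$.
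\end{proof}

\subsection{Taking a Snapshot}

\begin{lemma}\label{lem:build}
Suppose that the current representation answers a test in $O(L)$ time. Suppose also that it can list any row, within $O(kL)$ bits, as intervals of some fixed numbering of $P$. Let $I$ be the total number of these intervals, and $\Lambda$ the time needed to list every row once. Then a snapshot can be taken in $O(\Lambda+(I+\tau)L^3)$ time, using $O(kL)$ bits besides the two representations.
\end{lemma}
\begin{proof}
Every row will be listed a constant number of times. One pass gives $\sigma$. For a guess $g$, the matchings take $O(k\cdot gL\cdot L)$ tests, hence $O(gkL^3)$ time. The guesses form a geometric sequence, so the last one dominates. A second pass gives $\varphi$, by prefix sums over the ends of the intervals.

To find the parents, go through the blocks in the order of the list, with a segment tree over the old numbering. For a block $C$, first read the largest pair $(\varphi(C'),C')$ recorded on an interval containing $C$. Then $C'$ is a valid parent of $C$, and $C$ is minimal if there is no such pair. Next, record $(\varphi(C),C)$ on the intervals of $V(C)$. Each operation takes $O(L)$ time, and the tree takes $O(kL)$ bits. A traversal of the forest gives the new numbering.

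It remains to translate the rows into the new numbering, that is, to find their roots. A row $S$ contains all children of its elements. So its number of roots is $\sum_{D\in S}(1-\text{number of children of }D)$, which prefix sums give from its old intervals. Define the \emph{load} of a row as its number of old intervals plus its number of roots. It lies between $1$ and $2k$. Take the rows nest by nest, and group them into batches of load between $k$ and $3k$, the last one possibly lighter. There are $O((I+\tau)/k)$ batches.

Store the old intervals of one batch, and consider a set $J$ of its rows. A block $D$ is \emph{active} for $J$ if more rows of $J$ contain $D$ than contain $\pi(D)$, a missing parent being in no row. Every row containing $\pi(D)$ contains $D$. Hence $D$ is active exactly when it is a root of some row of $J$. Once the ends of the intervals of $J$ are sorted, binary searches decide this in $O(L)$ time.

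Start with the whole batch and all $k$ blocks. Halve the sets of rows repeatedly, one level at a time, and pass to each half only the blocks which are active for it. At each level there are $O(k)$ intervals. There are also $O(k)$ active blocks, counted with repetition, because each accounts for a different root. After $O(L)$ levels we know the roots of every row. The batch has taken $O(kL^2)$ time and $O(kL)$ bits.

The roots give the new intervals. Their ends are accumulated in an array of $k$ counters until the current nest is complete. The touched positions are then sorted, the code of the nest is written, and these positions are cleared.
\end{proof}

\subsection{Between Two Snapshots}

The first snapshot is taken after line 1, where every row is a single interval. An \emph{epoch} runs from one snapshot to the next. Below, $k$, $L$ and $\tau$ refer to the snapshot which opens the epoch.

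Each current block $C$ records its \emph{origin}, the block of the snapshot which contains it, and each origin lists its current blocks. Let $V_0(C)$ and $U_0(C)$ be the rows of the origin of $C$ in the snapshot. The block $C$ also has a flag \emph{fresh}, initially set. Finally, it has two balanced search trees, \emph{pending} and \emph{settled}, initially empty. They hold the current blocks removed from $V(C)$ during the epoch. We maintain the following representation:
\begin{itemize}
\item $V(C)$ is $V_0(C)$ without the blocks of the two trees;
\item $U(C)$ is $U_0(C)$ if $C$ is fresh, and $V_0(C)$ without the settled blocks otherwise.
\end{itemize}

A removal inserts a block into a pending tree. A flush of $C$ lists its pending blocks and, if $C$ is fresh, the blocks of $U_0(C)\setminus V_0(C)$. It then makes the pending blocks settled and clears the flag. When a block is split, one part keeps its identifier. The other part copies its origin, flag and trees, and is inserted into every tree which contains the first part.

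The epoch ends at the first checkpoint where the trees hold more than $\tau/L$ entries, or where $|P|\ge2k$. A new snapshot is then taken, and the old one is discarded with the trees.

\begin{proof}[Proof of Proposition~\ref{prop:store}]
Between two checkpoints, either one row $V(C)$ loses blocks, or one call of \texttt{Split} at most doubles $|P|$ and at most quadruples the number of entries. So $|P|<4k$ during the epoch, and the trees hold $O(\tau/L+k)$ entries of $O(L)$ bits. A test takes $O(L)$ time. Lemmas~\ref{lem:size} and~\ref{lem:build} give the space bound.

Suppose that the epoch creates $e$ entries and $\nu$ blocks. Number the current blocks by refining the numbering of the snapshot. The current rows then have $I=O(\tau+e+\nu k)$ intervals, and they can all be listed in $O((\tau+e+\nu k)L)$ time. The same bound covers the updates of the epoch, apart from the output of the flushes, because a block is flushed at most once while it is fresh. By Lemma~\ref{lem:build}, the epoch and the snapshot which closes it therefore take
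\[
O\big((\tau+\tau'+e+\nu k)\log^3p\big)
\]
time, where $\tau'$ is the parameter of the new snapshot.

A pair of identifiers $(C,D)$ becomes an entry at most once in the whole run, since $D$ stays outside $V(C)$ afterwards. It is also output by at most one flush. Thus the flushes output at most $p^2$ blocks, $\sum e\le p^2$, and $\sum\nu k\le p^2$.

An epoch which ends because of its entries has $\tau\le eL$. Every other epoch, except the last, at least doubles $k$, and $\tau=O(k^2)$ by Lemma~\ref{lem:size}. So $\sum\tau=O(p^2\log p)$, and the total time is $O(p^2\log^4p)$.
\end{proof}

\section{Future Works}

Theorem~\ref{th:main} reaches the size of the result in space, and Theorem~\ref{th:seth} excludes, under SETH, a bound $f(\omega)\,(pm)^{1-\varepsilon}$ on time for any function $f$. The logarithmic factors remain. We have not obtained exactly $O(pm)$ time together with optimal space, and the algorithms of \cite{Cec13,Cec17} with that running time are still faster by these factors. Even with $O(p^2+m\log m)$ bits, Theorem~\ref{th:matrix} gives $O(pm)$ only when $b$ is bounded. Removing its factor $\log b$ for arbitrary alphabets is the first question left open.

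\begin{thebibliography}{99}
\bibitem{ABJ89} R. Agrawal, A. Borgida, H. V. Jagadish. Efficient management of transitive relationships in large data and knowledge bases. SIGMOD, 1989.
\bibitem{BGo96} G. Brightwell, S. Goodall. The number of partial orders of fixed width. \emph{Order} 13, 1996.
\bibitem{BG03} D. Bustan, O. Grumberg. Simulation-based minimization. \emph{ACM Trans. Comput. Logic} 4, 2003.
\bibitem{Cec13} G. C\'ec\'e. Three simulation algorithms for labelled transition systems. arXiv:1301.1638, 2013.
\bibitem{Cec17} G. C\'ec\'e. Foundation for a series of efficient simulation algorithms. LICS, 2017. arXiv:1709.01826.
\bibitem{Dil50} R. P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. Math.} 51, 1950.
\bibitem{Eli75} P. Elias. Universal codeword sets and representations of the integers. \emph{IEEE Trans. Inform. Theory} 21, 1975.
\bibitem{ES81} S. Even, Y. Shiloach. An on-line edge-deletion problem. \emph{J. ACM} 28, 1981.
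\bibitem{Ful56} D. R. Fulkerson. Note on Dilworth's decomposition theorem for partially ordered sets. \emph{Proc. AMS} 7, 1956.
\bibitem{GPP15} R. Gentilini, C. Piazza, A. Policriti. Rank and simulation: the well-founded case. \emph{J. Logic Comput.} 25, 2015.
\bibitem{GM24} J. F. Groote, J. Martens. A quadratic lower bound for simulation. arXiv:2411.14067, 2024.
\bibitem{HHK95} M. R. Henzinger, T. A. Henzinger, P. W. Kopke. Computing simulations on finite and infinite graphs. FOCS, 1995.
\bibitem{HK73} J. E. Hopcroft, R. M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM J. Comput.} 2, 1973.
\bibitem{JS08} P. Jan\v{c}ar, J. Srba. Undecidability of bisimilarity by defender's forcing. \emph{J. ACM} 55, 2008.
\bibitem{Ran14} F. Ranzato. An efficient simulation algorithm on Kripke structures. \emph{Acta Inform.} 51, 2014. arXiv:1212.1089.
\bibitem{RT10} F. Ranzato, F. Tapparo. An efficient simulation algorithm based on abstract interpretation. \emph{Inform. Comput.} 208, 2010.
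\bibitem{Wil05} R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.} 348, 2005.
\bibitem{YCSS22} T. Yanagita, S. Chakraborty, K. Sadakane, S. R. Satti. Space-efficient data structure for posets with applications. SWAT, 2022.
\end{thebibliography}

\end{document}
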